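\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\cl{\operatorname{cl}}
\newcommand\si{\operatorname{si}}
\newcommand\inv{^{-1}}
\newcommand\bbF{\mathbb F}
\newcommand\bbZ{\mathbb Z}

\begin{document}

\title[Associativity over Matroids]{Associativity over Matroids:\\ Groups from 3-Connected Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \emph{expansion} of a matroid is a consistent system of multary quasigroups, one on each circuit. Finite expansions are the almost affine codes, and expansions of graphic matroids are Zaslavsky's biased expansions. Zaslavsky proved that every expansion of a 3-connected graph comes from a group. We extend his theorem to all 3-connected matroids, finite or finitary, and identify the obstructions. Unless the matroid is uniform of rank at least three, an expansion comes from a group if and only if its $U_{2,4}$-minors do. Every 3-connected uniform matroid of rank at least three is a true exception, and for these the $U_{3,5}$-minors decide. In particular, every expansion of a 3-connected binary matroid comes from a group. The groups that occur are all groups, the abelian groups, or the elementary abelian 2-groups, according as the matroid is graphic, regular but not graphic, or not regular. We also decompose the expansions of finite connected binary matroids, and show that every expansion of a 3-connected matroid with at most six symbols comes from a group.
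\end{abstract}

\maketitle
\tableofcontents

\section{Matroids and the associative law}\label{intro}

A \emph{multary quasigroup} can be regarded as a relation among several variables in which any one variable is uniquely solvable in terms of the others. A \emph{biased expansion} of a graph places such a relation on every circle, in a consistent way. For a circle with chords the consistency conditions are laws of associativity. Zaslavsky \cite{Z} showed that on a 3-connected graph of order at least four they force all the relations to come from one group. The definition uses the graph only through its circles, so it makes sense for any matroid. We determine what becomes of the theorem in that generality.

\subsection{Expansions of matroids}\label{expan}

Let $M$ be a matroid on $E$. We allow $E$ to be infinite, but all circuits are finite. An \emph{expansion} of $M$ is a nonempty set $\Omega$ of \emph{words} $x=(x_e)_{e\in E}$ with the following two properties. Here $Q_e$, the \emph{fiber} over $e$, is the set of values taken by $x_e$.
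\begin{enumerate}
\item[(E1)] For each basis $B$, the projection $\Omega\to\prod_{e\in B}Q_e$ is a bijection.
\item[(E2)] If $e\in\cl(X)$, then words that agree on $X$ agree at $e$.
\end{enumerate}
Fibers may be infinite. If $M$ is connected they all have the same cardinality, the \emph{multiplicity} of $\Omega$. An \emph{isotopy} relabels each fiber by a bijection. Thus an expansion of the triangle $U_{2,3}$ is a Latin square, one of a longer circuit is a multary quasigroup, and one of $U_{2,4}$ is a pair of orthogonal Latin squares.

Groups yield expansions in two ways. We call $\Omega$ \emph{additive} if the fibers can be made into abelian groups so that $\Omega$ is a subgroup of their product. If $M$ is the cycle matroid of an oriented graph and $G$ is any group, the \emph{gain expansion} by $G$ consists of the words
\[
x_e=\eta(v)\inv\eta(w)\qquad(e\text{ directed from }v\text{ to }w),
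\]
where $\eta$ ranges over all maps from the nodes to $G$. It is additive when $G$ is abelian. A \emph{group expansion} is an expansion that is additive or is isotopic to a gain expansion. For graphs this agrees with the usage of \cite{Z}.

Connectivity alone cannot force a group in general, since $U_{2,4}$ is 3-connected and there are nonadditive pairs of orthogonal Latin squares (Example \ref{X:seven}). Our main result, Theorem \ref{T:main}, says that this is the only obstruction, with one family of exceptions. A \emph{minor} of an expansion is obtained by fixing some coordinates and forgetting others. If $M$ is 3-connected and every $U_{2,4}$-minor of $\Omega$ is additive, then $\Omega$ is a group expansion, unless $M$ is uniform of rank at least three. Binary matroids have no $U_{2,4}$-minors, so for them the conclusion is unconditional.

\subsection{Codes, secret sharing, and functional equations}\label{earlier}

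Finite expansions are known under several names. They are the almost affine codes of Simonis and Ashikhmin \cite{SA} and the partition representations of Mat\'u\v s \cite{Mat}, and they correspond to ideal secret sharing schemes \cite{BD}. Mat\'u\v s related them to generalized quasigroup equations and classified them for several particular matroids.

Two families of functional equations are forerunners of the binary case. One is generalized associativity and bisymmetry, solved by Acz\'el, Belousov, and Hossz\'u \cite{ABH}; the matroids are $M(K_4)$ and $M^*(K_{3,3})$. The other is Krsti\'c's theory of quadratic equations (see \cite{KZ}), in which 3-connection of an associated cubic graph forces a group and nonplanarity makes it abelian. In our language it concerns cographic matroids of cubic graphs. An equation belonging to $K_5$ is solved in \cite{KL}.

Expansions of uniform matroids are MDS codes. Kokkala, Krotov, and \"Osterg\aa rd \cite[Section III]{KKO} proved that, over an alphabet of prime size, linearity of such a code is decided by its $U_{3,5}$-minors. Theorem \ref{T:main}(b) extends this to arbitrary alphabets, with additivity in place of linearity, and Section \ref{uniform} shows that the $U_{2,4}$-minors do not then suffice.

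Recent work asks which matroids have an expansion of a given small multiplicity, a question pursued by Abbe and Spirkl \cite{AS}. For multiplicities 4, 5, and 6 the answers are the $\bbF_4$-representable, $\bbF_5$-representable, and regular matroids. These results are due to Kalantari and Khazaei \cite{KK4,KK5} (for 4 and 5) and to Beimel, Ben-Efraim, Farr\`as, and Moya \cite{BBFM} (for 4 and 6). The proof in \cite{KK5} also starts from the $U_{2,4}$-minors, and assembles from them a representation of the matroid. Our concern is the structure of the expansion itself, in every multiplicity.

\subsection{Overview}\label{ov}

In this list, 3-connected matroids have at least four elements.
\medskip

\emph{Arbitrary 3-connected matroids.}
\begin{itemize}
\item Group expansions are characterized by their $U_{2,4}$-minors, except over uniform matroids of rank at least three, where they are characterized by their $U_{3,5}$-minors (Theorem \ref{T:main}).
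\item None of the exceptions can be removed (Theorem \ref{T:uniform}).
\item Multiplicity at most 6 forces a group expansion, and 7 does not (Theorem \ref{T:thin}, Example \ref{X:seven}).
\end{itemize}
\medskip

\emph{Binary matroids.}
\begin{itemize}
\item Every expansion of a 3-connected binary matroid is a group expansion (Corollary \ref{C:binary}).
\item For finite 3-connected binary matroids we list all expansions up to isotopy (Theorem \ref{T:classify}).
\item For finite connected binary matroids every expansion is built by 2-sums from group expansions and multary quasigroups (Theorem \ref{T:structure}).
\end{itemize}
\medskip

We quote the graphic case from \cite{Z} and do not reprove it. The proof there adds chords until the graph is complete. Ours fixes one coordinate at a time and glues the resulting group structures.

\section{Preliminary remarks}\label{prelim}

\subsection{Basic concepts}

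We follow Oxley \cite{Ox}, where the following standard facts about finite matroids can be found. If $M$ is connected and $f\in E$, then $M\backslash f$ or $M/f$ is connected. If $M$ is 3-connected with at least four elements, then $M$ is simple and $M/f$ is connected. By Tutte's theorems, $M$ is binary if and only if it has no $U_{2,4}$-minor; a binary matroid is regular if and only if it has no minor $F_7$ or $F_7^*$; and $M$ is graphic if and only if it has no minor in the list
\begin{equation}\label{E:tutte}
U_{2,4},\quad F_7,\quad F_7^*,\quad M^*(K_5),\quad M^*(K_{3,3}).
\end{equation}
We write $\si(M)$ for the simplification of $M$. We need one less familiar result.

\begin{thm}[Whittle \cite{Wh} for $k\le2$, Costalonga for $k=3$; see {\cite[Theorem 1]{Cos}}]\label{T:WC}
Let $k\in\{1,2,3\}$. Let $M$ be a finite 3-connected matroid with a simple 3-connected minor $N$ such that $r(M)-r(N)\ge k$. Then $M$ has an independent set of $k$ elements $f$ for which $\si(M/f)$ is 3-connected and has an $N$-minor.
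\end{thm}

In an infinite matroid, a \emph{$k$-separation} is a partition $(A,B)$ with $|A|,|B|\ge k$ such that $r(A')+r(B')-r(A'\cup B')<k$ for all finite $A'\subseteq A$ and $B'\subseteq B$. As usual, 3-connected means that there is no 1- or 2-separation. A matroid is \emph{uniform} if all its circuits are spanning.

\subsection{Minors of expansions}

Let $X,S\subseteq E$ be disjoint and let $c\in\Omega$. The set
\[
\{\,x|_S : x\in\Omega,\ x|_X=c|_X\,\}
\]
is an expansion of $N=(M/X)|S$. We call it an \emph{$N$-minor} of $\Omega$. Its fiber over $e$ is all of $Q_e$ unless $e\in\cl(X)$. A statement about all $N$-minors refers to all choices of $X$, $S$, and $c$. When $X=\varnothing$ we have the \emph{restriction} $\Omega|S$. If $(M/X)|S=M|S$, then the minor equals $\Omega|S$, because it is contained in $\Omega|S$ and both satisfy (E1).

A \emph{slice at $e$} is a set $\{x\in\Omega:x_e=a\}$ with $a\in Q_e$, regarded as an expansion of $M/e$. The coordinate of a loop is constant and parallel coordinates determine each other, so we pass freely between a matroid and its simplification.

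\subsection{Additions}

An \emph{affine space} is a set with the ternary operation $a-b+c$ of some abelian group structure on it. \emph{Affine maps} are those that preserve this operation. An \emph{addition} on $\Omega$ is a choice of affine structure on each fiber such that $\Omega$ is closed under the coordinatewise operation. Taking any word as zero, we see that $\Omega$ is additive if and only if it has an addition. An addition induces one on every minor. It is determined by the ternary operation on words, since each map $x\mapsto x_e$ is onto $Q_e$.

The next lemma is a familiar fact about Latin squares; compare the rectangle function of \cite{KKO}.

\begin{lem}[Uniqueness of Addition]\label{L:unique}
If $\si(M)$ is connected and has rank at least 2, then an expansion of $M$ has at most one addition.
\end{lem}

\begin{proof}
Each nonloop $e$ lies in a circuit of size at least 3, hence in a triangle minor $\{e,f,g\}$. Work in that minor. Given $a,b,c\in Q_e$, choose a word $y$ with $y_e=b$. Let $x$ and $z$ be the words with $x_e=a$, $x_f=y_f$ and $z_e=c$, $z_g=y_g$. In any addition, $x-y+z$ is the word whose $f$-coordinate is $z_f$ and whose $g$-coordinate is $x_g$. Its $e$-coordinate $a-b+c$ is therefore independent of the addition.
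\end{proof}

We call $\Omega$ \emph{locally additive} if all its $U_{2,4}$-minors are additive. This property passes to minors.

\subsection{Graphs}

Let $\Omega$ be an expansion of the cycle matroid of a graph $\Delta$. Replace each edge $e$ by parallel edges indexed by $Q_e$, and call a lifted circle balanced if it is the restriction of a word. If two circles in a lift of a theta subgraph are balanced, then by (E1) and (E2) the whole lift is the restriction of a word, so the third circle is balanced too. Hence we have a biased expansion of $\Delta$, whose balanced lifts of $E(\Delta)$ are the words. Conversely, the balanced lifts in any biased expansion satisfy (E1) and (E2), by \cite[Lemma 2.3]{Z}. The theorem we generalize can therefore be stated as follows.

\begin{thm}[Zaslavsky {\cite[Theorem 4.1]{Z}}]\label{T:Z}
Every expansion of the cycle matroid of a finite or infinite 3-connected simple graph with at least four nodes is isotopic to a gain expansion.
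\end{thm}

Every triangle minor of a gain expansion by $G$ is isotopic to the multiplication table of $G$, and isotopic groups are isomorphic \cite{Alb}. Consequently,
\begin{equation}\label{E:dichotomy}
\text{a group expansion that has an additive triangle minor is additive}
\end{equation}
whenever the simplification of the matroid is connected.

\section{Extension of additions}\label{extension}

In this section matroids are finite. We give three ways to produce an addition: from slices, from a spanning restriction, and from chords of a circuit.

\begin{lem}[Gluing]\label{L:glue}
Let $\Omega$ be an expansion of a simple matroid $M$ and let $\{e_1,e_2,e_3\}$ be independent. Suppose each slice at each $e_i$ is given an addition, and that for $i\ne j$ any slice at $e_i$ and any slice at $e_j$ induce the same operation on their intersection. Then $\Omega$ has an addition that induces all the given ones.
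\end{lem}

\begin{proof}
For $g\ne e_i$, the slice $x_{e_i}=a$ gives an affine structure $A_g(i,a)$ on $Q_g$. If $i\neq j$ and $g\notin\cl\{e_i,e_j\}$, then the intersection of the slices $x_{e_i}=a$ and $x_{e_j}=b$ projects onto $Q_g$. Hence
\[
A_g(i,a)=A_g(j,b)\qquad\text{for all }a,b.
\]
An element $g=e_k$ is not on the line through the other two of $e_1,e_2,e_3$. Any other $g$ is on at most one of the three lines $\cl\{e_i,e_j\}$. In both cases all the structures $A_g(i,a)$ coincide. So each fiber has a single affine structure, and for these structures each slice at an $e_i$ is closed under $x-y+z$.

Extend $\{e_1,e_2,e_3\}$ to a basis $B$ and write $x_g=F(x|_B)$. If all but two coordinates in $B$ are fixed, then some $e_i$ is fixed, so $F$ is affine in the two free coordinates. Choose zeros in the fibers. It follows that
\[
F(u+s+t)-F(u+t)=F(u+s)-F(u)
\]
whenever $s$ and $t$ are each supported on one coordinate. Thus $F(u+s)-F(u)$ does not depend on $u$, and $F$ is affine. This holds for all $g$, so $\Omega$ is closed under $x-y+z$.
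\end{proof}

By Lemma \ref{L:unique}, compatibility is often automatic.

\begin{cor}\label{C:glue}
Let $M$ be simple of rank at least 4. Suppose $\{e_1,e_2,e_3\}$ is independent and each $\si(M/e_i)$ is 3-connected. If all slices of $\Omega$ at $e_1,e_2,e_3$ are additive, so is $\Omega$.
\end{cor}

\begin{proof}
Each $\si(M/\{e_i,e_j\})$ is connected of rank at least 2, so the intersection of two slices has only one addition.
\end{proof}

\begin{lem}[Spanning Extension]\label{L:span}
Let $\Omega$ be a locally additive expansion of $M$, and let $S$ be a spanning set such that $M|S$ is connected. Then every addition on $\Omega|S$ extends to $\Omega$.
\end{lem}

\begin{proof}
We need, for each $e\notin S$, a structure on $Q_e$ that makes $x_e$ an affine function of $x|_S$. So assume $E=S\cup e$, and use induction on $|S|$. The assertion is clear if $e$ is a loop or is parallel to an element of $S$, which covers rank at most 1. If $M|(S-f)$ is connected for some $f\in S$, then $S-f$ still spans, and by induction $x_e$ can be made an affine function of $x|_{S-f}$.

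In the remaining case $M$ is simple and $(M|S)/f$ is connected for every $f\in S$. If $r(M)=2$, then $S$ is a triangle and $M\cong U_{2,4}$. By hypothesis $\Omega$ has an addition, and by Lemma \ref{L:unique} it extends the given one.

If $r(M)\ge3$, choose independent $e_1,e_2,e_3\in S$. By induction, the given addition extends to each slice at an $e_i$. A word is determined by its restriction to $S$, so on all these slices the operation on words is the one inherited from $\Omega|S$. They are therefore compatible, and Lemma \ref{L:glue} gives an addition on $\Omega$. It agrees with the given one on each fiber over $S$, since that fiber is the image of one of the slices.
\end{proof}

Let $Z=\{1,2,3,4\}$ be a circuit of $M$. We say the pairing $12|34$ has a \emph{chord} if $M$ has a contraction in which $Z$ is still a circuit and $\{1,2,p\}$ and $\{3,4,p\}$ are triangles for some element $p$.

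\begin{lem}[Three Chords]\label{L:chords}
If all three pairings of a 4-circuit $Z$ have chords, then $\Omega|Z$ is additive for every expansion $\Omega$.
\end{lem}

\begin{proof}
The contraction does not change $\Omega|Z$. So a chord for $12|34$ shows that $\Omega|Z$ is defined by an equation $h(x_1,x_2)=h'(x_3,x_4)$, where $h$ and $h'$ are binary quasigroups. The chords for $12|34$ and $23|41$ together give quasigroups with
\[
x_4=g_1(h_1(x_1,x_2),x_3)=g_2(x_1,h_2(x_2,x_3)).
\]
By the theorem of generalized associativity \cite{ABH}, such a ternary operation is isotopic to the product $x_1x_2x_3$ in a group $G$. We may thus assume that $\Omega|Z$ is defined by $x_1x_2x_3x_4=1$.

The third chord says that $\Omega|Z$ is also defined by an equation $k(x_1,x_3)=k'(x_2,x_4)$. For $a,b\in G$, the words $(a,1,a\inv,1)$, $(1,1,1,1)$, and $(1,b,1,b\inv)$ give
\[
k(a,a\inv)=k'(1,1)=k(1,1)=k'(b,b\inv).
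\]
Hence $(a,b,a\inv,b\inv)$ is a word, and $G$ is abelian.
\end{proof}

\begin{lem}\label{L:four}
Each of $F_7$, $F_7^*$, $M^*(K_5)$, and $M^*(K_{3,3})$ has a 4-circuit all of whose pairings have chords.
\end{lem}

\begin{proof}
Let $Z$ be the complement of a line $\{u,v,w\}$ of $F_7$. The other two lines through $u$ split $Z$ into pairs, say $12|34$, and $v$ and $w$ give the other two pairings. This settles $F_7$. In $F_7^*$ the sets $Z$, $\{1,2,v,w\}$, and $\{3,4,v,w\}$ are circuits. Contracting $v$ leaves $Z$ a circuit and makes $w$ a chord for $12|34$. The other pairings are symmetric.

Now let $Z$ be a 4-edge bond of a graph. Suppose one side of it splits into two connected sets, each incident with two edges of $Z$. Deleting all but one of the edges between these sets is a contraction of the cographic matroid, and the remaining edge is a chord. In $K_5$ take the edges at one node, and split the other four nodes into pairs in all three ways. In $K_{3,3}$ take the edges leaving two adjacent nodes. Splitting those two nodes gives one pairing. The other side is a quadrilateral, and its two splittings into disjoint edges give the other two.
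\end{proof}

\section{Where groups are forced (3-connection)}\label{group}

\begin{thm}\label{T:main}
Let $M$ be a 3-connected matroid, finite or finitary, with at least four elements, and let $\Omega$ be an expansion of $M$.
\begin{enumerate}
\item[(a)] Suppose $M$ is not uniform, or has rank 2. Then $\Omega$ is a group expansion if and only if all its $U_{2,4}$-minors are additive.
\item[(b)] Suppose $M$ is uniform of rank at least 3. Then $\Omega$ is a group expansion if and only if all its $U_{3,5}$-minors are additive.
\end{enumerate}
\end{thm}

\begin{cor}\label{C:binary}
Every expansion of a 3-connected binary matroid with at least four elements is a group expansion.
\end{cor}

\begin{proof}
Such a matroid has no $U_{2,4}$-minor and is not uniform.
\end{proof}

We prove the theorem by induction on rank. The first lemma starts the induction, the second keeps it away from uniform matroids, and the third reduces infinite matroids to finite ones.

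\begin{lem}\label{L:rank3}
Let $M$ be a finite nonuniform 3-connected matroid of rank 3 other than $M(K_4)$. Every locally additive expansion $\Omega$ of $M$ is additive.
\end{lem}

\begin{proof}
There is a triangle $T$; let $L$ be its line. The set $E-L$ has rank 3, by 3-connection. Choose independent $e_1,e_2,e_3$ in it. For $a\notin L$, every slice at $a$ restricts to $\Omega|T$ on $T$.

Suppose some $a\notin L$ lies on at least four lines. Then $T$ is contained in a $U_{2,4}$-restriction of $M/a$, so $\Omega|T$ is additive. By Lemma \ref{L:span}, its addition extends to every slice at an $e_i$. Given $i\ne j$, choose $t\in T$ off the line $\cl\{e_i,e_j\}$. The map $x\mapsto x_t$ is a bijection from the intersection of a slice at $e_i$ and a slice at $e_j$ onto $Q_t$, and it is affine for both additions. Hence the additions agree on the intersection, and Lemma \ref{L:glue} applies.

Otherwise $L=T$, and every line through two points of $E-L$ meets $T$. No line $L'$ contains three points of $E-L$. If one did, a point outside $L\cup L'$ would be joined to them by three lines meeting $T$ in three distinct points, none of which is on $L'$. Thus $|E-L|$ is 3 or 4, and $M$ is $M(K_4)$ or $F_7$ respectively. For $F_7$, Lemmas \ref{L:chords} and \ref{L:four} give an additive restriction to a spanning circuit, and Lemma \ref{L:span} finishes the proof.
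\end{proof}

\begin{lem}\label{L:triple}
A finite nonuniform 3-connected matroid $M$ of rank $r\ge4$ has an independent set $\{f_1,f_2,f_3\}$ such that each $\si(M/f_i)$ is 3-connected and nonuniform.
\end{lem}

\begin{proof}
Theorem \ref{T:WC} with $N=U_{1,1}$ gives three independent elements $e$ with $\si(M/e)$ 3-connected. We are done unless one of them has $\si(M/e)\cong U_{r-1,n}$. Then $n\ge r+1\ge5$. So there are $n$ lines through $e$, and any three of them span a flat of rank 4. Call such a line \emph{long} if it has at least three points. For $f\ne e$ let $L_f=\cl\{e,f\}$.

\emph{Claim. If $f\neq e$ and $\si(M/f)$ is not 3-connected, then $L_f$ is long and at most two lines through $e$ are long.}

Put $N=M/f$, which is connected. There is a partition $(X,Y)$ of $E-f$ with $e\in X$ such that
\[
r_N(X)\ge2,\qquad r_N(Y)\ge2,\qquad r_N(X)+r_N(Y)\le r.
\]
We have $\si(N/e)\cong U_{r-2,n-1}$, so two nonspanning sets that cover $N/e$ have ranks adding up to at least $n-1\ge r$. The ranks of $X-e$ and $Y$ in $N/e$ add up to at most $r-1$, and that of $X-e$ is at most $r-3$. Hence $Y$ spans $N/e$. As $r_N(Y)\le r-2$, it follows that $r_N(Y)=r-2$, that $e\notin\cl_N(Y)$, and that $r_N(X)=2$.

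Thus $X\cup f$ spans a plane of $M$, which is the union of $L_f$ and one other line $L$ through $e$. The hyperplane $H=\cl_M(Y\cup f)$ misses $e$ and contains every point outside $L\cup L_f$. So no line through $e$ other than $L$ and $L_f$ is long. If $L_f=\{e,f\}$, then $E-L\subseteq H$ and $(L,E-L)$ is a 2-separation of $M$. Hence $L_f$ is long, and the claim is proved.

If at least three lines through $e$ are long, choose the $f_i$ different from $e$ on three distinct lines through $e$. If one or two are long, choose them on three lines through $e$ that are not long. In either case the $f_i$ are independent and each $\si(M/f_i)$ is 3-connected. Some long line misses $f_i$, so $\si(M/f_i)$ contains a triangle. Having rank at least 3, it is not uniform.

Finally, suppose no line through $e$ is long, so that $M/e$ is uniform. Let $Z$ be a nonspanning circuit of $M$. Then $e\notin Z$, for otherwise $Z-e$ would be a nonspanning circuit of $M/e$. Since $Z$ is dependent in $M/e$, we have $|Z|\ge r\ge4$. Choose the $f_i$ in $Z$. By the claim $\si(M/f_i)$ is 3-connected, and it has the nonspanning circuit $Z-f_i$.
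\end{proof}

The last step in the next proof is a standard use of 2-sums; compare \cite[Section 3]{BO}.

\begin{lem}\label{L:finite}
Let $M$ be 3-connected and let $S$ be a finite set, $|S|\ge4$, with $M|S$ connected. Then $M$ has a finite 3-connected minor $M'$ such that $M'|S=M|S$.
\end{lem}

\begin{proof}
Call a partition $(A,B)$ of a finite matroid containing $S$ \emph{bad} if each part has at least two elements of $S$ and $r(A)+r(B)-r(A\cup B)\le1$. A bad partition stays bad on restriction to a smaller set containing $S$. If every finite restriction of $M$ containing $S$ had one, compactness would give a 2-separation of $M$. So some finite restriction has none, and by enlarging it we may take it to be connected.

Among the connected minors $M'$ of this restriction that satisfy $M'|S=M|S$ and have no bad partition, choose a smallest. Suppose it has a 2-separation $(A,B)$; we may assume $|A\cap S|\le1$. Write $M'=M_A\oplus_2M_B$ with basepoint $p$. Then $M'$ has a minor that is a copy of $M_B$, with an element of $A$ in the role of $p$. If $A\cap S=\{s\}$, then $s\in\cl(S-s)\subseteq\cl(B)$, so we can take $M'|(B\cup s)$ as this copy. In either case the copy is smaller than $M'$, is connected, and has the same restriction to $S$. A bad partition of it would give one of $M'$, on replacing $p$ by $A$. This contradicts minimality.
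\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The conditions are necessary, since minors of additive expansions are additive and graphic matroids have no minor $U_{2,4}$ or $U_{3,5}$. We prove sufficiency, assuming in Steps 1--3 that $M$ is finite.

\emph{Step 1. Uniform matroids.}
In rank 2, apply Lemma \ref{L:span} to a set of four elements. In case (b), every $U_{2,4}$-minor of $\Omega$ is a minor of a $U_{3,5}$-minor, so $\Omega$ is locally additive. In rank 3, apply Lemma \ref{L:span} to a set of five elements. In higher rank all slices are additive by induction, and Corollary \ref{C:glue} applies.

\emph{Step 2. Reduction to one triangle.}
Let $M$ be nonuniform and $\Omega$ locally additive. If $M$ is graphic, Theorem \ref{T:Z} applies. We assume it is not and prove that $\Omega$ is additive. By Lemma \ref{L:rank3} we may suppose $r(M)\ge4$.

Take $f_1,f_2,f_3$ from Lemma \ref{L:triple}. By induction, all slices at these elements are group expansions. For $i\ne j$, the matroid $\si(M/\{f_i,f_j\})$ is connected of rank at least 2, so a slice at $f_i$ and a slice at $f_j$ have a triangle minor in common. By \eqref{E:dichotomy}, if one of these slices has an additive triangle minor, then all of them are additive. In that event $\Omega$ is additive by Corollary \ref{C:glue}.

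\emph{Step 3. Finding the triangle.}
The matroid $M$ has a minor $N$ in the list \eqref{E:tutte}. Suppose first that $N$ can be chosen with $r(N)<r(M)$. By Theorem \ref{T:WC} there is an $f$ such that $\si(M/f)$ is 3-connected and not graphic. Every triangle minor of a slice at $f$ is then additive. If $\si(M/f)$ is nonuniform, this holds by induction. If it is uniform, this holds because each of its triangle minors is a restriction of a $U_{2,4}$-minor. If $f=f_1$ we are done. Otherwise a slice at $f$ and a slice at $f_1$ have a triangle minor in common, as in Step 2, and again we are done.

In the remaining case $M$ has no $U_{2,4}$-minor, so it is binary, and $N$ is a restriction of $M$. By Lemmas \ref{L:chords} and \ref{L:four}, $\Omega|Z$ is additive for some 4-circuit $Z$. In a binary matroid $\cl(Z)-Z$ has rank at most 2, so some $f_i$ is not in it. If $f_i\notin\cl(Z)$, then $\Omega|Z$ is a restriction of each slice at $f_i$. If $f_i\in Z$, then each slice at $f_i$ restricts on $Z-f_i$ to a triangle minor of $\Omega|Z$. Either way a slice at $f_i$ has an additive triangle minor.

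\emph{Step 4. Infinite matroids.}
Suppose every finite restriction of $M$ is graphic. A graph on a finite edge set is one of finitely many equivalence relations on the ends of the edges, so by compactness $M$ is the cycle matroid of a graph without isolated nodes. That graph is simple and 3-connected because $M$ is 3-connected, and Theorem \ref{T:Z} applies.

Otherwise, we claim that $\Omega|S$ is additive for all sufficiently large finite $S$ with $M|S$ connected. For uniform $M$ this follows from Step 1. For nonuniform $M$, take $S$ so large that $M|S$ is neither graphic nor uniform. The minor $M'$ of Lemma \ref{L:finite} is then neither graphic nor uniform. By the finite case an $M'$-minor of $\Omega$ is additive, and its restriction to $S$ is $\Omega|S$.

Every finite set lies in such an $S$. By Lemma \ref{L:unique} the additions on these restrictions agree, so they define an affine structure on each fiber. Membership in $\Omega$ can be tested on the fundamental circuits of a basis, which are finite. Hence $\Omega$ is closed under $x-y+z$.
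\end{proof}

\section{The exceptional matroids (uniformity)}\label{uniform}

The division into two cases in Theorem \ref{T:main} is necessary for every matroid in case (b).

\begin{thm}\label{T:uniform}
Every 3-connected uniform matroid $M$ of rank $r\ge3$ has a locally additive expansion that is not a group expansion.
\end{thm}

\begin{proof}
Take a field $K$ of characteristic other than 2 with distinct elements $t_e$, $e\in E$. Let $\Omega$ consist of the words
\[
x_e=\bigl(P(t_e),R(t_e)\bigr)\in K^2,
\]
where $P$ and $R$ range over the polynomials of the form
\[
P=at^{r-1}+(\text{lower terms}),\qquad R=a^2t^r+(\text{lower terms}),\qquad a\in K.
\]
Arbitrary values at any $r$ coordinates determine $P$, then $a$, then $R$. So $\Omega$ is an expansion of $M$.

Fix the coordinates in a set $X$ of $r-2$ elements, and let $D=\prod_{e\in X}(t-t_e)$. Then $P=P_0+DP_1$ and $R=R_0+DR_1$, where $P_0$ and $R_0$ are fixed polynomials of degree less than $r-2$. Here $P_1=at+b$ and $R_1=a^2t^2+ct+d$ with $a,b,c,d$ arbitrary. Thus $P_1$ and $R_1-P_1^2$ range independently over all polynomials of degree at most 1. For $g\notin X$, relabel $x_g$ as
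\[
\bigl(P_1(t_g),\ R_1(t_g)-P_1(t_g)^2\bigr).
\]
This is an isotopy that makes the minor linear. Every $U_{2,4}$-minor is a restriction of such a minor, so $\Omega$ is locally additive.

When the fixed values are zero, the resulting affine structure on $Q_g=K^2$ is the one with affine coordinates
\[
(u,w)\longmapsto\bigl(u,\ w-u^2/D(t_g)\bigr).
\]
Replace one element of $X$ by a new element other than $g$. This changes $D(t_g)$. The two systems of coordinates then differ by a map $(u,w)\mapsto(u,w+\kappa u^2)$ with $\kappa\ne0$, which is not affine. By Lemma \ref{L:unique}, an addition on $\Omega$ would have to induce both structures, so there is none. Since $M$ is not graphic, $\Omega$ is not a group expansion.
\end{proof}

For $U_{3,5}$ one may take $K=\bbF_5$, which gives multiplicity 25.

\section{The structure of binary expansions}\label{binary}

In this section matroids are finite. We first treat 3-connected matroids and then connected ones.

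\begin{thm}[Classification]\label{T:classify}
Let $M$ be a 3-connected binary matroid with at least four elements. The isotopy classes of expansions of $M$ correspond bijectively to the isomorphism classes of
\begin{enumerate}
\item[(a)] all groups, if $M$ is graphic;
\item[(b)] abelian groups, if $M$ is regular but not graphic;
\item[(c)] elementary abelian 2-groups, if $M$ is not regular.
\end{enumerate}
In \textup{(a)} the expansion is the gain expansion. In \textup{(b)} and \textup{(c)} it is given by $x_g=\sum_{b\in B}a_{gb}x_b$ for $g\notin B$. Here $B$ is a fixed basis, and $(a_{gb})$ is a fixed standard representation of $M$, totally unimodular in \textup{(b)} and over $\bbF_2$ in \textup{(c)}.
\end{thm}

\begin{proof}
The listed objects are expansions, and the group can be recovered from any triangle minor. Part (a) is therefore Theorem \ref{T:Z}. In (b) and (c), $\Omega$ is additive by Corollary \ref{C:binary}. We normalize it by the usual argument for unique representability of binary matroids (see \cite[Chapter 6]{Ox}).

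Choose a zero word. Let $\Gamma$ be the connected bipartite graph that joins each $g\notin B$ to the other elements $b$ of its fundamental circuit. Then $x_g=\sum_b\alpha_{gb}x_b$, summed over the neighbors of $g$, where each $\alpha_{gb}\colon Q_b\to Q_g$ is an isomorphism. The \emph{holonomy} of a closed walk in $\Gamma$ is the composite of the maps $\alpha_{gb}^{\pm1}$ along it.

A chordless cycle $b_1g_1\cdots b_kg_k$ has holonomy $(-1)^k$. To see this, consider the words that vanish on $B-\{b_1,\dots,b_k\}$. In the corresponding contraction the binary vectors $g_1,\dots,g_k$ sum to zero. Given any $x_{b_1}$, choose $x_{b_2},\dots,x_{b_k}$ in turn so that $x_{g_1}=\dots=x_{g_{k-1}}=0$. Then $x_{g_k}=0$ by (E2). Hence $x_{b_{i+1}}=-\alpha_{g_ib_{i+1}}\inv\alpha_{g_ib_i}x_{b_i}$ for all $i$ modulo $k$, which is the assertion.

In case (b) the same assertion applies to the expansion defined by $(a_{gb})$ over $\bbZ$. So the maps $a_{gb}\alpha_{gb}$ have trivial holonomy on chordless cycles, and hence on all cycles. We can therefore identify all fibers with one abelian group so that $\alpha_{gb}=a_{gb}$.

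In case (c), $M$ has a minor $F_7$ or $F_7^*$. For a suitable basis, the graph $\Gamma$ of that minor is a hexagon with a center joined to alternate nodes. The hexagon has holonomy $-1$, yet it is composed of three quadrilaterals of holonomy $+1$. So $-1=1$ on the fibers, which are all isomorphic. Now every holonomy is trivial, and we can identify the fibers so that $\alpha_{gb}=1$ on every edge of $\Gamma$.
\end{proof}

Let $M=M_1\oplus_2M_2$ with basepoint $p$, and let $\Omega_i$ be expansions of $M_i$ with the same fiber over $p$. Their \emph{2-sum} consists of the pairs $(x,y)$ such that $(x,z)\in\Omega_1$ and $(y,z)\in\Omega_2$ for some $z\in Q_p$. It is an expansion of $M$, by the description of the bases and circuits of a 2-sum. For graphs it is the expanded edge sum of \cite{Z}.

Recall the canonical tree decomposition of Cunningham and Edmonds \cite[Section 8.3]{Ox}. It expresses a connected matroid with at least three elements by 2-sums along a tree. Each node is a circuit or cocircuit with at least three elements, or a 3-connected matroid with at least four. No two circuits, and no two cocircuits, are adjacent. The next theorem is the binary counterpart of \cite[Theorem 6.3]{Z}.

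\begin{thm}[Structure of Binary Expansions]\label{T:structure}
Let $M$ be a connected binary matroid with at least three elements. Every expansion of $M$ is obtained by 2-sums from expansions of the nodes of the canonical tree decomposition. These are group expansions at the 3-connected nodes, multary quasigroups at the circuits, and systems of bijections at the cocircuits.
\end{thm}

\begin{lem}\label{L:samepartition}
Let $N$ be a binary matroid on $X\cup p$ in which $X$ is spanning and $N|X$ is connected. If two expansions of $N$ have the same restriction to $X$, then their $p$-coordinates define the same partition of that restriction.
\end{lem}

\begin{proof}
Use induction on $|X|$. The assertion is clear if $p$ is a loop or is parallel to an element of $X$. In rank at most 2 one of these holds, because a binary line has at most three points. If $N|(X-f)$ is connected for some $f$, apply induction to $N\backslash f$.

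Otherwise every $(N|X)/f$ is connected. Take a basis $B$ containing $p$; we may assume $|B|\ge3$. Two words of the first expansion with the same $p$-value are joined by a sequence of words with that $p$-value, in which consecutive terms differ at only one element of $B-p$. Consecutive terms thus lie in a common slice at some $f\in B-p$. By induction applied to $N/f$, they have equal $p$-values in the second expansion too. The converse follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:structure}]
Consider an edge of the tree. It gives $M=M_1\oplus_2M_2$, with ground sets $X\cup p$ and $Y\cup p$. One end of the edge, say the end $K$ on the side of $M_1$, is not a circuit. Then $K\backslash p$ is connected, and hence so is $M_1|X$. By induction on the size of the tree and Corollary \ref{C:binary}, it suffices to show that $\Omega$ is a 2-sum along $p$.

For $y\in\Omega|Y$ let $N(y)=\{x\in\Omega|X:(x,y)\in\Omega\}$. Choose bases $I\cup p$ and $I\cup f$ of $M_2$, with $I\cup f\subseteq Y$. Then $(M/I)|(X\cup f)$ is $M_1$ with $p$ renamed $f$. Each choice of values on $I$ therefore gives an expansion of $M_1$ whose restriction to $X$ is $\Omega|X$. The sets $N(y)$ are exactly the classes of the $f$-coordinate in these expansions. By Lemma \ref{L:samepartition} they form a single partition of $\Omega|X$. Let $Q_p$ be its set of classes, and put
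\[
\Omega_1=\{(x,z):x\in z\in Q_p\},\qquad \Omega_2=\{(y,N(y)):y\in\Omega|Y\}.
\]
Then $\Omega_1$ is an expansion of $M_1$, and $(x,y)\in\Omega$ precisely when $x$ and $y$ have the same $p$-value.

Finally, choose bases $J\cup p$ and $J\cup g$ of $M_1$, with $J\cup g\subseteq X$, and fix values on $J$. Among the $x$ with these values, $x_g$ corresponds bijectively to the class of $x$. So $\Omega_2$ is isotopic to a minor of $\Omega$ over $(M/J)|(Y\cup g)\cong M_2$, and it is an expansion of $M_2$.
\end{proof}

\begin{exam}
The theorem fails for nonbinary matroids. Let $M=U_{2,4}\oplus_2U_{2,3}$, with triangle $\{a,b,e\}$ and series pair $\{c,d\}$. Take all fibers to be $\bbF_5^2$, and write each coordinate by the name of its element. Let $a,b,c$ be arbitrary and put
\[
e=a+b,\qquad d=\bigl(a_1+2b_1+c_1,\ a_2+\lambda(c_1)b_2+c_2\bigr),
\]
where $\lambda\colon\bbF_5\to\{2,3\}$ is not constant. This is an expansion of $M$. It is not a 2-sum, because the partition of the pairs $(a,b)$ by the value of $d$ depends on $c$.
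\end{exam}

\section{Thin expansions}\label{thin}

In small multiplicity the hypotheses of Theorem \ref{T:main} hold automatically.

\begin{thm}\label{T:thin}
Every expansion of multiplicity $\gamma\le6$ of a 3-connected matroid with at least four elements is a group expansion.
\end{thm}

\begin{proof}
The case $\gamma=1$ is trivial. For the others we use the known classifications of short MDS codes, which are collected in \cite[Section I]{KKO}. There is no expansion of $U_{2,4}$, and hence none of $U_{3,5}$, for $\gamma=2$ or $6$. For each of $\gamma=3,4,5$ there is exactly one expansion of $U_{2,4}$, up to isotopy and permutation of coordinates. For $U_{3,5}$ there is none when $\gamma=3$, by the sphere-packing bound, and exactly one when $\gamma=4$ or $5$. The unique examples are linear over $\bbF_\gamma$. Now apply Theorem \ref{T:main}.
\end{proof}

For $\gamma=5$ the conclusion is that $\Omega$ itself is isotopic to a linear code over $\bbF_5$. Representability over a field is decided by 3-connected minors, so this recovers the theorem of Kalantari and Khazaei \cite{KK5} that a finite matroid with an expansion of multiplicity 5 is $\bbF_5$-representable.

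\begin{exam}\label{X:seven}
The bound 6 is best possible, as a standard cyclotomic construction shows. On $\bbZ_7$ let $\theta(y)=3y$ if $y$ is a square and $\theta(y)=5y$ otherwise. Both $\theta$ and $y\mapsto\theta(y)-y$ are permutations, so the words $(x,\,y,\,x+y,\,x+\theta(y))$ form an expansion of $U_{2,4}$. By Lemma \ref{L:unique}, an addition would be the usual one on the first three coordinates. Then $\{(x,y):x+\theta(y)=0\}$ would be a subgroup of $\bbZ_7^2$, and $\theta$ would be linear, which it is not.
\end{exam}

\section{Postscript}\label{ps}

Theorem \ref{T:main} decides when an expansion of a 3-connected matroid comes from a group. Outside the binary class we have not described the expansions that do not; doing so would include describing all sets of orthogonal Latin squares. The exceptions of Section \ref{uniform} seem more tractable. Those we constructed have square multiplicity when finite, and by \cite{KKO} there are none of multiplicity 5 or 7.

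\begin{prob}
Describe the locally additive expansions of uniform matroids. Is every one of prime multiplicity additive?
\end{prob}

\end{document}
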